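\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{invariant}[theorem]{Invariant}
\newcommand{\op}[1]{\textnormal{\textsc{#1}}}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\begin{document}
\title{Simpler Worst Case Deterministic Dynamic Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kejlberg-Rasmussen, Kopelowitz, Pettie, and Thorup ({\em ESA}, 2016) showed that connectivity in an undirected graph can be maintained deterministically with worst case update time $O(\sqrt{n(\log\log n)^2/\log n})$ and constant query time. We give a short, self-contained proof of their theorem. The data structure consists of B-trees annotated with unsorted lists, and the lists are updated only by filtering and appending. It also attains the slightly better update time $O(\sqrt{n\log\log n/\log n})$.
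\end{abstract}

\section{Introduction}

In the {\em dynamic connectivity} problem an undirected graph $G$ on $n$ vertices, initially without edges, undergoes an online sequence of the following operations.
\begin{description}[noitemsep]
\item[$\op{Insert}(u,v)$ :] Add the edge $(u,v)$ to $G$.
\item[$\op{Delete}(u,v)$ :] Remove the edge $(u,v)$ from $G$.
\item[$\op{Conn?}(u,v)$ :] Report whether $G$ has a path from $u$ to $v$.
\end{description}

Frederickson's 2-dimensional topology trees~\cite{Fre} handle an update to an $m$-edge graph in $O(\sqrt m)$ worst case time, which sparsification~\cite{EGIN} lowers to $O(\sqrt n)$. Kejlberg-Rasmussen, Kopelowitz, Pettie, and Thorup~\cite{KKPT} were the first to beat this bound deterministically. With words of $w=\Omega(\log n)$ bits they obtained constant query time and update time
\begin{equation}\label{eq:old}
O\left(\min\left\{\sqrt{\frac{n(\log\log n)^2}{\log n}},\ \sqrt{\frac{n\log^5 w}{w}}\right\}\right).
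\end{equation}
Their design was later adapted to parallel machines~\cite{KPR,SS}.

Polylogarithmic update time is possible if one allows amortization~\cite{HK,HLT} or randomization~\cite{KKM,MP,MPY}. In the deterministic worst case setting, Chuzhoy et al.~\cite{CGLNPS}, building on~\cite{NSW}, achieve $n^{o(1)}$. That bound is far smaller than (\ref{eq:old}) for ordinary word sizes, but it rests on expander decomposition and expander pruning. The simplest earlier proof of (\ref{eq:old}) that we know of is the original one.

\subsection{New Results}

We use the machine model of~\cite{KKPT}: a word RAM with addition, subtraction, comparisons, shifts, and bitwise operations, but no multiplication. Since (\ref{eq:old}) tends to zero as $w$ grows, some upper bound on $w$ is implicit in it. We assume $w\le n$.

\begin{theorem}\label{thm:main}
There is a deterministic dynamic connectivity structure that maintains an explicit spanning forest, answers queries in constant time, and has worst case update time
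\[
O\left(\min\left\{\sqrt{\frac{n\log\log n}{\log n}},\ \sqrt{\frac{n\log^3 w}{w}}+\log^2 n\right\}\right).
\]
\end{theorem}

Each of the two expressions is dominated by its counterpart in (\ref{eq:old}). As in~\cite{KKPT}, we build a linear space structure whose update time depends on a fixed upper bound $\hat m$ on the number of edges, and then apply sparsification.

The idea is as follows. Store the Euler tours of a spanning forest in balanced trees, and record which pairs of nodes on the same level are joined by an edge of $G$. A node with $s$ leaves is in $O(\min\{s,\hat m/s\})$ such pairs, and an update replaces $O(1)$ nodes per level. Summing over $s=1,2,4,\ldots$ gives $O(\sqrt{\hat m})$, with most of the cost near $s=\sqrt{\hat m}$. We skip the expensive levels, going from $s=\sqrt{\hat m/q}$ to $s=\sqrt{\hat m q}$ with a single level of degree about $q$. On that level a pair of children can be named in $O(\log q)$ bits, so many pairs fit in a word.

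Recording adjacent pairs level by level is Frederickson's idea~\cite{Fre}, and Euler tours were brought to this problem by Henzinger and King~\cite{HK}. The two scales on either side of the jump are the {\em chunks} and {\em superchunks} of~\cite{KKPT}, and we also take from~\cite{KKPT} the packing of short pairs and the use of table lookup. The simplification comes from three changes.
\begin{itemize}[noitemsep]
\item One rule maintains every level. It replaces the separate chunk, superchunk, and list-sum structures of~\cite{KKPT}. There is no global matrix, and hence no separate algorithm for components too small to be given a row in it.
\item Pairs are kept unsorted, and their two coordinates refer to two different trees, which are updated one after the other. Packed searching, transposition, and sorting all disappear.
\item The elements of a tour are half-edges and vertices, each occurring once. This removes the principal copies of vertices and the special treatment of high degrees.
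\end{itemize}

\paragraph{Organization.}
Section~\ref{sect:high} reduces the problem to operations on lists. Section~\ref{sect:structure} implements them for any value of $q$, and Section~\ref{sect:speed} chooses $q$. This proves Theorem~\ref{thm:main} except for the second bound when $w>n^{1/3}$, which is treated in Appendix~\ref{sect:long}.

\section{The High Level Algorithm}\label{sect:high}

We maintain a spanning forest $F$ of $G$. Each vertex $v$ is an {\em item}, owned by $v$. Each edge $e=(u,v)$, whether or not it is in $F$, contributes two more items: $e_u$, owned by $u$, and $e_v$, owned by $v$. These two are {\em mates}. A balanced search tree locates the items of a given edge.

\begin{invariant}\label{inv:tour}
For each tree $T$ of $F$, the items owned by the vertices of $T$ form one list. For each edge $e=(u,v)$ of $T$, some rotation of this list has the form $e_uPe_vQ$, where $e_uP$ consists of the items owned by $u$'s side of $T-e$.
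\end{invariant}

\subsection{Operations on Lists}

We need to create or destroy two singleton lists holding a pair of mates, and to perform the following operations.
\begin{description}[noitemsep]
\item[$\op{List}(x)$ :] Name the list that holds item $x$.
\item[$\op{Split}(x)$ :] Break that list in two, just before $x$.
\item[$\op{Join}(L_0,L_1)$ :] Attach $L_1$ to the end of $L_0$.
\item[$\op{ReplacementEdge}(L_0,L_1)$ :] Find an item of $L_0$ whose mate is in $L_1$, if there is one.
\end{description}

\begin{lemma}\label{lem:tour}
Invariant~\ref{inv:tour} can be restored with $O(1)$ splits and joins when a non-forest edge is added to or removed from $G$, when an edge of $G$ between two trees is added to $F$ (a {\em link}), and when an edge is removed from $F$ (a {\em cut}).
\end{lemma}

\begin{proof}
Let the edge be $e=(u,v)$, and note that a rotation is a split followed by a join. To add $e$, put $e_u$ just before $u$ and $e_v$ just before $v$. To remove it, splice these two items out. To link, rotate the two lists into the forms $e_uP$ and $e_vQ$ and join them. To cut, rotate the list into the form $e_uPe_vQ$ and split before $e_v$.

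Each list now has the right items, and after a link the condition for $e$ holds. Let $g$ be any other forest edge. Viewed cyclically, its list can change in two ways. It can lose items, which preserves the condition for $g$. Or it can gain a block just before one of $u,v,e_u,e_v$. The owners of the block are then on the same side of $g$ as the owner of that item, and the block lands in the same one of $g$'s two arcs.
\end{proof}

A query compares $\op{List}(u)$ with $\op{List}(v)$. An insertion adds the edge, and links it if these lists differ. A non-forest edge is deleted by removing it. To delete a forest edge we cut it, remove it, call $\op{ReplacementEdge}(\op{List}(u),\op{List}(v))$, and link the edge found, if any.

During an update of $e=(u,v)$, call $e_u$, $e_v$, and the items of the components of $u$ and $v$ {\em active}. No other items are touched. We will use three facts: the active items lie in $O(1)$ lists at all times, the mate of an active item is active, and there are at most $N=3\hat m+2$ active items.

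\subsection{Sparsification}

We recall the reduction of Eppstein et al.\ in the form that we need, with its proof.

\begin{lemma}[\cite{EGIN}]\label{lem:sparse}
Suppose a structure maintains a spanning forest of a graph with at most $\hat m$ edges in worst case time $t(\hat m)$, and an edge leaves the forest only when it is deleted from the graph. Then a spanning forest of any $n$-vertex graph can be maintained, as the forest of one instance of this structure, in worst case time $O(\sum_{j=0}^{\ceil{\log n}}t(2^{j+2}))$.
\end{lemma}

\begin{proof}
Pad $n$ to a power of two. For each unordered pair of dyadic intervals of $2^j$ vertices, possibly equal, keep an instance whose forest spans the subgraph formed by the edges between the two intervals. For $j=0$ the instance holds the edge itself, if present. For $j>0$ it holds the forests of the at most four pairs of half-intervals, each of which has fewer than $2^j$ edges.

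An update concerns one instance for each $j$, and we pass the changes in each forest to the next instance. If a forest loses $e$ and gains $e'$, we insert $e'$ first. This leaves the next forest unchanged, as it already connects the ends of $e'$. By induction each forest gains at most one edge and loses at most one, so each instance receives at most two updates.
\end{proof}

\section{A Simpler Dynamic Connectivity Structure}\label{sect:structure}

\subsection{Trees over Lists}

Let $q\ge2$ be a parameter, and put
\[
K=1+\big\lceil\sqrt{N/q}\,\big\rceil,\qquad H=2+\ceil{\log K},\qquad (b_1,b_2,b_3,\ldots,b_H)=(K,q,2,\ldots,2).
\]
A {\em tree over a list} has levels $0,\ldots,H$. Level $0$ has one leaf for each item, in order, and the nodes of level $i$ partition level $i-1$ into intervals. A node stores its parent, a linked list of its children, and its {\em rank}, which is the number of siblings to its left.

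\begin{invariant}\label{inv:tree}
A node on level $i\ge1$ has fewer than $2b_i$ children. It has at least $b_i$ children unless it is the only node on that level of its tree.
\end{invariant}

If level $i$ has several nodes then so does every lower level, and each level-$i$ node has at least $b_1\cdots b_i$ leaves. As $N\le K^2q$, the number of nodes on a level $i\ge2$ is at most
\begin{equation}\label{eq:count}
\max\left\{1,\ \frac{N}{Kq2^{i-2}}\right\}\le\max\left\{1,\ \frac{4K}{2^i}\right\}=O(K/2^i).
\end{equation}
In particular, the invariant forces level $H$ to consist of a single root.

\begin{lemma}\label{lem:tree}
Trees can be split and joined in $O(K+q)$ time by destroying and creating $O(1)$ nodes on each level $i\ge1$. Every surviving node keeps its subtree. The children of a new node consist of $O(1)$ new nodes and $O(1)$ intervals of children of destroyed nodes.
\end{lemma}

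\begin{proof}
To join, concatenate the trees level by level, and let the {\em window} on each level $i\ge1$ be the two nodes at the seam. To split, divide in two each node that has leaves on both sides, and treat the two parts separately. The window is the last two nodes of the level in the first part and the first two in the second part, or the only node if there is just one.

In every case the parent of a window node is a window node, and nodes outside the windows have between $b_i$ and $2b_i-1$ children. If a window is not its whole level, then it has two nodes, one of which has at least $b_i$ children.

For $i=1,\ldots,H$, let $c$ be the total number of children of the level-$i$ window once level $i-1$ has been rebuilt. Replace the window by $\max\{1,\floor{c/b_i}\}$ new nodes. Each takes the next $b_i$ children, except that the last takes all that remain. Rebuilding level $i-1$ reduced the number of children by at most one, so $c\ge b_i$ unless the window is the whole level. This gives Invariant~\ref{inv:tree}. By induction a window is replaced by at most four nodes, since $c\le2(2b_i-1)+3<5b_i$. The children that are not new form $O(1)$ intervals of children of the old window nodes. The time is $O(\sum_i b_i)=O(K+q)$.
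\end{proof}

\subsection{Adjacency Lists}

We keep two trees over every list, its {\em row tree} and its {\em column tree}. A row node $x$ and a column node $y$ on the same level, possibly of different lists, are {\em adjacent} if some item below $x$ is the mate of an item below $y$. For each adjacent pair on a level $i\ge1$ we store the {\em cell}
\[
C(x,y)=\{(a,b) : \mbox{the child of $x$ of rank $a$ is adjacent to the child of $y$ of rank $b$}\}.
\]
The cell points to $x$ and $y$, and each node keeps a doubly linked list of its cells.

The pairs of a cell are stored in arbitrary order in a linked list of {\em packets}. On level 2, where ranks are less than $2q$, a packet is a word holding up to $q$ pairs, together with their number. Every packet of a cell except the last is full. Each pair occupies a field of $f$ bits, where $f$ is the least power of two exceeding $2\ceil{\log 2q}$, and we require $qf\le w$. On all other levels a packet holds one pair.

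The contents of a packet can be appended to a cell in $O(1)$ time with shifts and masks. Cells are built using just one other operation.
\begin{description}
\item[$\op{Filter}(X,\alpha,\beta,\gamma)$ :] Return a packet holding $(a-\alpha+\gamma,\,b)$ for each pair $(a,b)$ of the packet $X$ with $\alpha\le a\le\beta$. A symmetric version acts on second coordinates.
\end{description}
Let $\tau\ge1$ bound the time for $\op{Filter}$. Handling the pairs one at a time shows that we may assume $\tau=O(q)$.

\begin{lemma}\label{lem:size}
The cells of a level-$i$ node $x$ above active items occupy $O(K/2^i)$ packets.
\end{lemma}

\begin{proof}
An item has at most one mate, so the number of pairs in the cells of $x$ is at most the number of leaves of $x$. For $i=1$ this is less than $2K$. For $i\ge2$, the nodes adjacent to $x$ lie in $O(1)$ trees, so $x$ has $O(K/2^i)$ cells by (\ref{eq:count}). If $i\ge3$, each cell has at most nine pairs. If $i=2$, there are fewer than $4Kq$ pairs in all, hence fewer than $4K$ full packets, and each cell has at most one other packet.
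\end{proof}

The proof applies equally in the middle of a split or join, when the row trees have been updated and the column trees have not.

\subsection{Joining, Splitting, and Searching Lists}

\paragraph{Performing $\op{Split}$ and $\op{Join}$.}
Apply Lemma~\ref{lem:tree} to the row trees, leaving the column trees alone. The cells of the surviving row nodes remain correct. We build the cells of the new nodes $x$ one node at a time, from the bottom up. The children of $x$ contribute in two ways.
\begin{enumerate}
\item Suppose the children of a destroyed node $x'$ that had ranks $\alpha,\ldots,\beta$ are now children of $x$, starting at rank $\gamma$. For each packet $X$ of each cell $C(x',y)$, append $\op{Filter}(X,\alpha,\beta,\gamma)$ to $C(x,y)$.
\item Suppose $z$ is a new node and a child of $x$. For each cell $C(z,z')$, append the pair $(\operatorname{rank}(z),\operatorname{rank}(z'))$ to $C(x,\operatorname{parent}(z'))$.
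\end{enumerate}
Each child of $x$ is covered exactly once, so these steps produce every required pair exactly once. A cell $C(x,y)$ is created when it first receives a pair, and is put at the front of the list of $y$. It stays there while $x$ is being processed, so it can be found in $O(1)$ time.

When all new nodes are done, discard the destroyed nodes and their cells. Then do the same to the column trees, with the roles of rows and columns exchanged. By Lemmas~\ref{lem:tree} and~\ref{lem:size}, the work on the cells of level $i$ takes $O(\tau K/2^i)$ time. The total time is $O(\tau K+q)$.

\paragraph{Performing $\op{ReplacementEdge}(L_0,L_1)$.}
Let $x$ be the row root of $L_0$ and $y$ the column root of $L_1$. Scan the cells of $x$ for $C(x,y)$. If it is absent, no edge joins the two lists. Otherwise take any pair in it, replace $x$ and $y$ by the adjacent children it names, and repeat. On level 0 we reach two mates. The time is $\sum_i O(K/2^i+b_i)=O(K+q)$.

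\paragraph{Performing $\op{List}(x)$.}
Each level-2 row node stores the name of its list, which we reach from $x$ by following two parent pointers. By (\ref{eq:count}), we can rewrite these names after each split or join by traversing levels $2,\ldots,H$ of the resulting trees in $O(K)$ time.

\paragraph{Creating and Destroying Mates.}
The trees over two singleton lists of mates are paths, and on each level $i\ge1$ there are two cells, both equal to $\{(0,0)\}$. They are built or discarded in $O(H)=O(K)$ time.

\subsection{Time and Space Analysis}

An update consists of $O(1)$ list operations and $O(1)$ accesses to the search tree of edges. The latter cost $O(\log N)=O(K+q)$. Queries therefore take constant time, and the worst case update time is
\begin{equation}\label{eq:time}
t(\hat m)=O(\tau K+q)=O\big(\tau\sqrt{\hat m/q}+q\big).
\end{equation}

Between updates, a list of $\ell$ items contains all their mates. It has $O(\ell)$ nodes and pairs on levels $0,1,2$. On a level $i\ge3$ it has $O(1+(\ell/(Kq2^i))^2)=O(1+\ell/4^i)$ nodes and cells, each of constant size. Above level $2+\ceil{\log\ell}$ both of its trees are paths and the only possible cell is $\{(0,0)\}$. We omit those levels between updates and restore them in $O(H)$ time when the list becomes active. The list then takes $O(\ell)$ words, so the structure takes $O(n+m)$ words before sparsification.

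\section{Speeding Up the Filter}\label{sect:speed}

With $q=2$, (\ref{eq:time}) is Frederickson's bound. To improve on it we filter a whole packet at once. Part (ii) below uses the standard method for compressing a word; see Warren~\cite[Chapter 7]{War}.

\begin{lemma}\label{lem:filter}
We can take (i) $q=\Theta(\log n/\log\log n)$ and $\tau=O(1)$, or (ii) $q=\Theta(w/\log w)$ and $\tau=O(\log w)$.
\end{lemma}

\begin{proof}
(i) The arguments of $\op{Filter}$ on level 2 occupy $O(q\log q)$ bits. Choose the constant in $q$ so that this is at most $\frac13\log n$, and precompute all $O(n^{1/3})$ answers.

(ii) Choose the constant in $q$ so that $qf\le w$, and number the fields $0,\ldots,q-1$ from the low end. Copy each of $\alpha,\beta,\gamma$ into all fields of a word by $O(\log q)$ doubling steps. Since every field has a spare top bit, $O(1)$ subtractions and masks compare all first coordinates with $\alpha$ and $\beta$. Add $\gamma-\alpha$ to those in range, and clear all other fields. It remains to close the gaps.

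Let $D$ have a 1 in each cleared or unused field. For $j=0,\ldots,\ceil{\log q}-1$, add to $D$ a copy of itself shifted up by $2^j$ fields. Field $p$ of $D$ now holds the number $d_p$ of gaps among fields $0,\ldots,p$. Thus $q-d_{q-1}$ pairs survive, and a survivor in field $p$ must move down by $d_p$ fields. Clear the fields of $D$ at the gaps. For $j=0,\ldots,\ceil{\log q}-1$, move down by $2^j$ fields every survivor whose $d_p$ has bit $j$ set, and move its field of $D$ likewise. Each round takes $O(1)$ word operations.

After round $j$ the survivor from field $p$ is in field $p-(d_p\bmod M)$, where $M=2^{j+1}$. Survivors from fields $p<p'$ never collide, because $d_p\le d_{p'}$ and hence
\[
(d_{p'}\bmod M)-(d_p\bmod M)\ \le\ d_{p'}-d_p\ <\ p'-p.\qedhere
\]
\end{proof}

By (\ref{eq:time}) and Lemma~\ref{lem:sparse}, graphs of any density can be maintained with constant query time and update time $O(\tau\sqrt{n/q}+q\log n)$. Choice (i) makes this $O(\sqrt{n\log\log n/\log n})$ for every $w=\Omega(\log n)$. Choice (ii) makes it $O(\sqrt{n\log^3w/w})$ when $w\le n^{1/3}$, since then $q\log n=O(n^{1/3})=O(\sqrt{n/w})$. Together with Appendix~\ref{sect:long}, this proves Theorem~\ref{thm:main}.

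\begin{thebibliography}{99}\small
\bibitem{CGLNPS} J. Chuzhoy, Y. Gao, J. Li, D. Nanongkai, R. Peng, and T. Saranurak. A deterministic algorithm for balanced cut with applications to dynamic connectivity, flows, and beyond. In {\em FOCS}, 2020.
\bibitem{EGIN} D. Eppstein, Z. Galil, G. F. Italiano, and A. Nissenzweig. Sparsification---a technique for speeding up dynamic graph algorithms. {\em J. ACM}, 44(5):669--696, 1997.
\bibitem{Fre} G. N. Frederickson. Data structures for on-line updating of minimum spanning trees, with applications. {\em SIAM J. Comput.}, 14(4):781--798, 1985.
\bibitem{HK} M. R. Henzinger and V. King. Randomized fully dynamic graph algorithms with polylogarithmic time per operation. {\em J. ACM}, 46(4):502--516, 1999.
\bibitem{HLT} J. Holm, K. de Lichtenberg, and M. Thorup. Poly-logarithmic deterministic fully-dynamic algorithms for connectivity, minimum spanning tree, 2-edge, and biconnectivity. {\em J. ACM}, 48(4):723--760, 2001.
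\bibitem{KKM} B. M. Kapron, V. King, and B. Mountjoy. Dynamic graph connectivity in polylogarithmic worst case time. In {\em SODA}, 2013.
\bibitem{KKPT} C. Kejlberg-Rasmussen, T. Kopelowitz, S. Pettie, and M. Thorup. Faster worst case deterministic dynamic connectivity. In {\em ESA}, pages 53:1--53:15, 2016. arXiv:1507.05944.
\bibitem{KPR} T. Kopelowitz, E. Porat, and Y. Rosenmutter. Improved worst-case deterministic parallel dynamic minimum spanning forest. In {\em SPAA}, 2018.
\bibitem{MP} S. Meierhans and M. Probst Gutenberg. Dynamic connectivity with expected polylogarithmic worst-case update time. arXiv:2510.08297, 2025.
\bibitem{MPY} S. Meierhans, M. Probst Gutenberg, and Y.-C. Yeh. Dynamic connectivity, minimum spanning tree, and 2-edge connectivity with polylogarithmic worst-case update time. arXiv:2610.00491, 2026.
\bibitem{NSW} D. Nanongkai, T. Saranurak, and C. Wulff-Nilsen. Dynamic minimum spanning forest with subpolynomial worst-case update time. In {\em FOCS}, 2017.
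\bibitem{SS} J. Schmidt and T. Schwentick. Dynamic constant time parallel graph algorithms with sub-linear work. In {\em MFCS}, 2023.
\bibitem{War} H. S. Warren, Jr. {\em Hacker's Delight}. Addison-Wesley, second edition, 2012.
\end{thebibliography}

\appendix

\section{Dealing with Very Long Words}\label{sect:long}

Let $n^{1/3}<w\le n$, and use choice (ii) of Lemma~\ref{lem:filter}. The additive $q$ in (\ref{eq:time}) may now dominate. It is the cost of walking through the children of $O(1)$ level-2 nodes. (The same cost is implicit in~\cite{KKPT}, where each of the $\Theta(w)$ chunks of a superchunk points to it.) It can be removed as follows.

Keep the children of each level-2 node at the leaves of a 2-3 tree with subtree sizes, in place of their linked list and stored ranks. Finding a parent, a rank, or a child of given rank now takes $O(\log w)$ time, as does cutting out or concatenating an interval of children. An update thus takes $O(K\log w)$ time.

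Queries still need the parent of a level-1 node in constant time. A level-1 node that is alone on its level keeps an ordinary pointer. The others have at least $K$ leaves each, so there are $O(N/K)=O(Kq)$ of them. Give each a slot in a packed array of parent pointers. A pointer has $O(\log n)=O(\log w)$ bits, so the array occupies $O(K)$ words. Each node of a 2-3 tree stores an $O(K)$-word mask of the slots below it, if there are any; at an internal node this is the OR of its children's masks. The masks take $O(N)$ words in all, and an update recomputes $O(\log w)$ of them. When a level-2 node is created, we replicate its address across a word and write it into the array through the mask at the root of its 2-3 tree, in $O(K+\log w)$ time.

Hence $t(\hat m)=O(K\log w)=O((\sqrt{\hat m/q}+1)\log w)$, and Lemma~\ref{lem:sparse} gives update time $O(\sqrt{n\log^3w/w}+\log^2n)$.

\end{document}
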